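\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[The small ball estimate for simple random tensors]
{A Short Proof of the Small Ball Estimate for Simple Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the small ball estimate of Hu and
Paouris for projections of a simple random tensor
$X^{(1)}\otimes\cdots\otimes X^{(\ell)}$, whose factors are independent and have
independent coordinates with bounded densities. Convexity compares the norm of
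the projection with a product of $\ell$ uniform random variables, and the law of
this product is explicit. The resulting bound,
$\frac{\varepsilon}{(\ell-1)!}\left(\ell+\log\frac1\varepsilon\right)^{\ell-1}$,
holds for subspaces of every dimension and saves a logarithmic factor when the
dimension is large. The comparison also applies to log-concave factors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many algorithms for learning latent variable models work by splitting a tensor
into simple ones. Their smoothed analysis, carried out by Bhaskara et al
\cite{BCMV} and Anari et al \cite{Anari}, depends on how often a simple random
tensor comes close to a fixed subspace.

Much is known about the concentration of such tensors. Lata{\l}a \cite{Latala}
estimated the moments and tails of Gaussian chaoses; Vershynin \cite{V20} treated
factors with subgaussian coordinates; and Bamberger, Krahmer and Ward \cite{BKW}
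proved a Hanson--Wright inequality in that setting. For anti-concentration, the
polynomial inequality of Carbery and Wright \cite{CW} gives the rate
$\varepsilon^{1/\ell}$ for a tensor with $\ell$ log-concave factors. Hu and Paouris
\cite{HP} showed that the true rate is $\varepsilon$, up to logarithms, and that it
also holds for independent coordinates with arbitrary bounded densities.

In this paper we prove their main theorem, in a slightly stronger form, from
Jensen's inequality and Fubini's theorem.

We write $\R^{n_1\otimes\cdots\otimes n_\ell}$ for the space of real arrays
$(x_{i_1\cdots i_\ell})$ with $1\le i_j\le n_j$. We identify it with the Euclidean
space of dimension $n_1\cdots n_\ell$, with inner product
$\langle\cdot,\cdot\rangle$ and norm $\norm{\cdot}_2$. The simple tensor with
factors $X^{(j)}\in\R^{n_j}$ is
$$\otimes_{j=1}^{\ell}X^{(j)}
=\left(X^{(1)}_{i_1}\cdots X^{(\ell)}_{i_\ell}\right)_{i_1\cdots i_\ell}.$$
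The Hilbert--Schmidt norm $\norm{A}_{HS}$ of a matrix is the Euclidean norm of its
array of entries. In particular, the orthogonal projection $\Pi_F$ onto an
$m$-dimensional subspace $F$ has $\norm{\Pi_F}_{HS}=\sqrt m$. Throughout,
$U,U_1,U_2,\dots$ are uniform on $(0,1)$ and independent of each other and of all
other random variables. Here is the result.

\begin{theorem}\label{main}
For $1\le j\le\ell$, let $X^{(j)}$ be a random vector in $\R^{n_j}$ and fix
$z_j\in\R^{n_j}$. Assume that all the coordinates $X^{(j)}_i$ are independent and
have densities bounded by $M$. Then for every subspace
$F\subset\R^{n_1\otimes\cdots\otimes n_\ell}$ of dimension $m\ge1$ and every
$0<\varepsilon\le1$,
\begin{equation}\label{eq:main}
\PP\left(\norm{\Pi_F\otimes_{j=1}^{\ell}\left(X^{(j)}-z_j\right)}_2
\le\frac{\varepsilon\sqrt m}{(10M)^{\ell}}\right)
\le\frac{\varepsilon}{(\ell-1)!}\left(\ell+\log\frac1\varepsilon\right)^{\ell-1}.
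\end{equation}
\end{theorem}

\textsc{Theorem} 1.1 of \cite{HP} bounds the same probability, with a universal
constant in place of $10$ and for $0<\varepsilon<e^{-c\ell}$, by
\begin{equation}\label{eq:HP}
\min\left\{m,{C'}^{\ell}\log\frac1\varepsilon\right\}
\frac{\varepsilon}{(\ell-1)!}\left(C''\log\frac1\varepsilon\right)^{\ell-1}.
\end{equation}
This follows from \eqref{eq:main} for any $c>0$, with $C'=C''=1+1/c$. Indeed, in
that range $\ell+\log\frac1\varepsilon\le C''\log\frac1\varepsilon$, and the
minimum in \eqref{eq:HP} is at least $1$. Thus the minimum can be deleted. For
$m=1$ and all $0<\varepsilon\le1$, the bound \eqref{eq:main} is attained up to a
factor $5^\ell$ (see Appendix \ref{A}).

The proof rests on the following comparison, whose hypothesis involves only the
one-dimensional marginals of the factors.

\begin{theorem}\label{comparison}
Let $Y^{(j)}\in\R^{n_j}$, $1\le j\le\ell$, be independent random vectors such that
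\begin{equation}\label{eq:hyp}
\PP\left(\left|\langle Y^{(j)},\theta\rangle\right|\le t\right)\le t
\qquad\text{for all unit vectors $\theta\in\R^{n_j}$ and all $t\ge0$.}
\end{equation}
Then for every matrix $A$ with $n_1\cdots n_\ell$ columns and every convex
non-increasing function $\varphi:[0,\infty)\to[0,\infty)$,
$$\E\,\varphi\left(\norm{A\otimes_{j=1}^{\ell}Y^{(j)}}_2^2\right)
\le\E\,\varphi\left(\norm{A}_{HS}^2\,U_1^2\cdots U_\ell^2\right).$$
\end{theorem}

Since the coordinates of a factor may be dependent here, we also obtain the
log-concave case. It is not used in the proof of \textsc{Theorem} \ref{main}.

\begin{theorem}\label{logconcave}
Let $X^{(j)}\in\R^{n_j}$, $1\le j\le\ell$, be independent, with log-concave
densities and $\E\,X^{(j)}(X^{(j)})^T=Id$. Then for $F$, $m$ and $\varepsilon$ as
in \textsc{Theorem} \ref{main}, and a universal constant $C\ge1$,
$$\PP\left(\norm{\Pi_F\otimes_{j=1}^{\ell}X^{(j)}}_2\le\varepsilon\sqrt m\right)
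\le\frac{C^\ell\varepsilon}{(\ell-1)!}
\left(\ell+\log\frac1\varepsilon\right)^{\ell-1}.$$
\end{theorem}

For $\ell\ge2$ this contains both estimates in \textsc{Theorem} 1.4 of \cite{HP},
because $C^\ell\le(C^2)^{\ell-1}$.

\section{Background and Related Results}

\subsection{Motivation}
The decomposition algorithms of \cite{BCMV} and \cite{Anari} need a lower bound on
the least singular value of a matrix whose columns are independent simple random
tensors. That value is controlled by the distance from each column $X$ to the span
of the others. Once the other columns are fixed, this distance is
$\norm{\Pi_FX}_2$ for a subspace $F$ of which little is known except its
dimension. This is why the estimate has to hold for every $F$.

\subsection{Preliminaries}\label{prelim}
Let $\xi$ be a real random variable with distribution function $D$. Its quantile
function $Q(u)=\min\{x:D(x)\ge u\}$, $0<u<1$, is non-decreasing, and $Q(U)$ has
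the law of $\xi$. If $\xi$ has a density bounded by $1$, then $D$ is $1$-Lipschitz
and $D(Q(u))=u$, so
\begin{equation}\label{eq:quantile}
Q(v)-Q(u)\ge v-u,\qquad 0<u\le v<1.
\end{equation}
If instead $\xi\ge0$ and $D(t)\le t$ for all $t\ge0$, then
$u\le D(Q(u))\le Q(u)$, so
\begin{equation}\label{eq:order}
\E\,h(\xi)\le\E\,h(U)\qquad\text{for every non-increasing $h\ge0$.}
\end{equation}

The variable $-\log(U_1\cdots U_\ell)$ is a sum of $\ell$ independent standard
exponentials, so it has a gamma law. Hence for $0<\delta<1$,
\begin{equation}\label{eq:gamma}
\PP(U_1\cdots U_\ell\le\delta)
=\delta\sum_{k=0}^{\ell-1}\frac{1}{k!}\left(\log\frac1\delta\right)^k
\le\frac{\delta}{(\ell-1)!}\left(\ell-1+\log\frac1\delta\right)^{\ell-1}.
\end{equation}
For the inequality, put $d=\ell-1$ and note that the coefficient of $x^k$ in
$(d+x)^d/d!$ is $\frac{d^{d-k}}{k!\,(d-k)!}\ge\frac1{k!}$.

\subsection{Related Results}
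The only earlier proof of \eqref{eq:HP} that we know is the original one, which
has three stages. Hu and Paouris first reduce to uniform distributions on cubes,
using polytope approximation, the Rogers--Brascamp--Lieb--Luttinger inequality and
Kanter's theorem. They then settle $m=1$ by induction on $\ell$, using Gu\'edon's
inequality, Borell's lemma and an estimate for a truncated integral. Finally they
reach general $m$ by a union bound and by passing to negative moments and back,
which produces the minimum in \eqref{eq:HP}. We keep their idea of conditioning on
one factor at a time, but use none of these tools. The change is in the statement
proved by induction: \textsc{Theorem} \ref{comparison} treats all matrices at once
and loses nothing from one step to the next. Their further results, on random
subspaces and on general convex bodies, are not considered here.

Induction over the factors is the usual way to prove Khintchine inequalities for
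tensor products, see Ahle et al \cite{Ahle}. A version with Jensen's inequality,
for moments of Gaussian tensors, is \textsc{Lemma} 13 of \cite{Lanczos}. Our
passage from convex functions to probabilities is a form of Vershynin's argument
\cite{V14} for weighted averages of dependent non-negative variables. Abakumov,
Friedland and Yomdin \cite{AFY} bound the small ball probabilities of a
multi-affine polynomial by the distribution function in \eqref{eq:gamma}, using
induction on blocks of variables and cube slicing. Their theorem concerns scalar
polynomials on the cube, at a scale that depends on the sizes of the blocks.

To verify \eqref{eq:hyp} we need a known fact, \textsc{Lemma} \ref{marginal} below.
It holds with the optimal constant $\sqrt2$ in place of $\sqrt e$ by the theorems
of Rogozin \cite{Rogozin} and Ball \cite{Ball}; see Rudelson and Vershynin
\cite{RV}, who also present a Fourier proof, with a larger constant, due to Ball
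and Nazarov. The constant $\sqrt e$ appears in Bobkov and Chistyakov \cite{BC};
see also Livshyts, Paouris and Pivovarov \cite{LPP}. We prove the lemma directly,
so that \textsc{Theorem} \ref{main} depends on none of these results. The method,
monotone transport followed by the arithmetic-geometric mean inequality, is the
one used by Barthe \cite{Barthe} for Young's inequality and by Rioul \cite{Rioul}
for R\'enyi entropy power inequalities. We arrange it so that no smoothing of the
densities is needed.

\section{Stochastic Dominance}

\begin{proof}[Proof of \textsc{Theorem} \ref{comparison}]
We use induction on $\ell$. For $\ell=0$ the empty products equal $1$, the matrix
$A$ is a single column, and the two sides agree.

Let $\ell\ge1$, and put $Y=\otimes_{j=1}^{\ell}Y^{(j)}$ and
$Y'=\otimes_{j=1}^{\ell-1}Y^{(j)}$. The case $A=0$ is trivial, so after rescaling
the argument of $\varphi$ we may assume $\norm{A}_{HS}=1$. Write the non-zero rows
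of $A$ as $\sqrt{p_k}\,f^{(k)}$, where $\norm{f^{(k)}}_2=1$ and $\sum_kp_k=1$. By
convexity,
$$\varphi\left(\norm{AY}_2^2\right)
=\varphi\Big(\sum_kp_k\langle Y,f^{(k)}\rangle^2\Big)
\le\sum_kp_k\,\varphi\left(\langle Y,f^{(k)}\rangle^2\right).$$
It is therefore enough to treat a single unit tensor $f$. Arrange its entries as a
matrix $B$, with rows indexed by $i_\ell$ and columns by $(i_1,\dots,i_{\ell-1})$.
Then $\norm{B}_{HS}=1$ and $\langle Y,f\rangle=\langle Y^{(\ell)},BY'\rangle$, and
$$\E\,\varphi\left(\langle Y^{(\ell)},BY'\rangle^2\right)
\le\E\,\varphi\left(U_\ell^2\norm{BY'}_2^2\right)
\le\E\,\varphi\left(U_\ell^2\,U_1^2\cdots U_{\ell-1}^2\right).$$
For the first inequality, condition on $Y'$ and apply \eqref{eq:hyp} and
\eqref{eq:order} in the direction of $BY'$; if $BY'=0$, both conditional
expectations equal $\varphi(0)$. For the second, condition on $U_\ell$ and apply
the induction hypothesis to the matrix $U_\ell B$.
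\end{proof}

\begin{corollary}\label{smallball}
In the setting of \textsc{Theorem} \ref{comparison}, if $A\ne0$ and
$0<\varepsilon\le1$, then
$$\PP\left(\norm{A\otimes_{j=1}^{\ell}Y^{(j)}}_2
\le\frac{\varepsilon}{3}\norm{A}_{HS}\right)
\le\frac{\varepsilon}{(\ell-1)!}\left(\ell+\log\frac1\varepsilon\right)^{\ell-1}.$$
\end{corollary}

\begin{proof}
Assume $\norm{A}_{HS}=1$ and take $\varphi(s)=\max\{2-8s/\varepsilon^2,0\}$. Since
$$\mathbf{1}_{[0,\varepsilon^2/9]}\le\varphi\le2\cdot\mathbf{1}_{[0,\varepsilon^2/4]},$$
\textsc{Theorem} \ref{comparison} bounds the probability by
$2\,\PP(U_1\cdots U_\ell\le\varepsilon/2)$. Now use \eqref{eq:gamma} and
$\log2<1$.
\end{proof}

\section{Anti-concentration of one-dimensional marginals}

\begin{lemma}\label{marginal}
Let $X\in\R^n$ have independent coordinates with densities bounded by $M$. Then
for every unit vector $\theta$ and every $t\ge0$,
$$\PP\left(|\langle X,\theta\rangle|\le t\right)\le2\sqrt e\,Mt.$$
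\end{lemma}

\begin{proof}
By scaling $X$ and changing the signs of its coordinates, we may assume $M=1$ and
$\theta_i\ge0$ for all $i$. The claim is clear if some $\theta_i=1$, so suppose
that $c_i:=1-\theta_i^2>0$ for all $i$. Let $G_i$ be the distribution function of
the Gaussian density $g_i(x)=c_i^{-1/2}e^{-\pi x^2/c_i}$, and let $Q_i$ be the
quantile function of $X_i$. For $y\in\R^n$ define
$$S(y)=\sum_{i=1}^n\theta_i\,Q_i(G_i(y_i)),\qquad
T(y)=\sum_{i=1}^n\theta_i\,G_i(y_i).$$
Under the density $g(y)=\prod_ig_i(y_i)$, the variables $G_i(y_i)$ are independent
and uniform on $(0,1)$, so $S$ has the law of $\langle X,\theta\rangle$.

From $\log\frac1c\le\frac1c-1$ we get
$\prod_ic_i^{-c_i/2}\le\prod_ie^{(1-c_i)/2}=\sqrt e$. Together with the
arithmetic-geometric mean inequality for the weights $\theta_i^2$, this gives
\begin{equation}\label{eq:pointwise}
\begin{split}
g(y)&=\prod_ig_i(y_i)^{c_i}\prod_ig_i(y_i)^{\theta_i^2}\\
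&\le\sqrt e\,e^{-\pi\norm{y}_2^2}\sum_i\theta_i^2g_i(y_i)
=\sqrt e\,e^{-\pi\norm{y}_2^2}\,\partial_\theta T(y),
\end{split}
\end{equation}
where $\partial_\theta$ is the derivative in the direction $\theta$.

Fix $w\in\theta^\perp$. Since all $\theta_i\ge0$, \eqref{eq:quantile} shows that
for $r<s$,
$$0\le T(w+s\theta)-T(w+r\theta)\le S(w+s\theta)-S(w+r\theta).$$
Hence $J_w=\{s:|S(w+s\theta)|\le t\}$ is an interval, possibly empty or unbounded,
on which the smooth function $s\mapsto T(w+s\theta)$ increases by at most $2t$.
That is, $\int_{J_w}\partial_\theta T(w+s\theta)\dd s\le2t$. By Fubini's theorem,
\eqref{eq:pointwise} and $\norm{w+s\theta}_2\ge\norm{w}_2$,
$$\PP\left(|\langle X,\theta\rangle|\le t\right)
=\int_{\theta^\perp}\int_{J_w}g(w+s\theta)\dd s\dd w
\le2\sqrt e\,t\int_{\theta^\perp}e^{-\pi\norm{w}_2^2}\dd w=2\sqrt e\,t.$$
\end{proof}

\section{Proof of \textsc{Theorems} \ref{main} and \ref{logconcave}}

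\begin{proof}[Proof of \textsc{Theorem} \ref{main}]
The coordinates of $X^{(j)}-z_j$ are independent with densities bounded by $M$. By
\textsc{Lemma} \ref{marginal}, the vectors $Y^{(j)}=2\sqrt e\,M(X^{(j)}-z_j)$
satisfy \eqref{eq:hyp}. Apply \textsc{Corollary} \ref{smallball} with $A=\Pi_F$,
and note that $3(2\sqrt e)^\ell\le(6\sqrt e)^\ell\le10^\ell$.
\end{proof}

\begin{proof}[Proof of \textsc{Theorem} \ref{logconcave}]
Here we quote two classical facts. One-dimensional marginals of a log-concave
density are log-concave (Pr\'ekopa \cite{Prekopa}). And there is a universal
$K\ge1$ such that $\PP(|\xi|\le t)\le Kt$ for all $t\ge0$ and every real
log-concave $\xi$ with $\E\,\xi^2=1$ (the degree one case of the Carbery--Wright
inequality \cite{CW}). So the vectors $Y^{(j)}=KX^{(j)}$ satisfy \eqref{eq:hyp}.
Take $C=3K$. If $C^\ell\varepsilon\le1$, apply \textsc{Corollary} \ref{smallball}
with $A=\Pi_F$ and with $C^\ell\varepsilon$ in place of $\varepsilon$. Otherwise
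the claimed bound exceeds $1$.
\end{proof}

\appendix
\section{}\label{A}
We check that \textsc{Theorem} \ref{main} is sharp for $m=1$, using the coordinate
example of \cite{HP}. Let $X^{(j)}$ be uniform on
$\left[-\frac1{2M},\frac1{2M}\right]^{n_j}$, let $z_j=0$, and let $F$ be spanned by
$e_1\otimes\cdots\otimes e_1$. The norm of the projection is
$|X^{(1)}_1\cdots X^{(\ell)}_1|$, which has the law of
$(2M)^{-\ell}U_1\cdots U_\ell$. Keeping only the last term of the sum in
\eqref{eq:gamma}, and using $\log5>1$, we find that the left side of
\eqref{eq:main} equals
$$\PP\left(U_1\cdots U_\ell\le5^{-\ell}\varepsilon\right)
\ge5^{-\ell}\,\frac{\varepsilon}{(\ell-1)!}
\left(\ell+\log\frac1\varepsilon\right)^{\ell-1}.$$

\end{document}
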